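\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}

\title{\bf Densest ternary disc packings have unbounded periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study packings of the plane by discs of radii $1$, $r$ and $s$. In the cases solved so far, the density is maximized by a periodic packing with a small fundamental domain. We show that no bound on this domain exists, even if all the radii exceed $1/3$. For every $N$, there is an open set of pairs $(r,s)$ for which no periodic packing with at most $N$ discs per fundamental domain is the densest. For these radii, the densest packings are modulated by a wave whose wave number approaches $\arccos\frac{1-\sqrt3}{2}$, an irrational multiple of $\pi$. The proof is not computer-assisted.
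\end{abstract}

\section{Density and periodicity of disc packings}

A \emph{packing} is a family of discs with disjoint interiors. Its \emph{density} $\delta(P)$ is the upper limit of the covered proportion of $[-n,n]^2$ as $n\to\infty$. It is \emph{periodic} if it is invariant under two independent translations. We write $\delta^*(r,s)$ for the maximal density of packings by discs of radii $1$, $r$ and $s$.

Periodic packings always come arbitrarily close to $\delta^*$: keep the discs inside a large square and repeat them. To determine $\delta^*$ exactly, one usually guesses a simple crystal and then proves that nothing beats it. This paper asks whether a simple crystal always exists.

\subsection{Known densest packings}

For equal discs, the hexagonal packing is the densest~\cite{toth}. A packing is \emph{triangulated} if its contact graph is a triangulation. With two sizes, nine ratios allow such packings~\cite{kennedy06}. For each of them a periodic triangulated packing is the densest, by the work of Heppes, Kennedy, and B\'edaride and Fernique~\cite{heppes00,heppes03,kennedy04,BF}.

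With three sizes, 164 pairs $(r,s)$ allow triangulated packings~\cite{FHS}. Fernique and Pchelina~\cite{FP} proved that a periodic triangulated packing is the densest for 31 of them. For 40 others they found denser non-triangulated packings. These are again small crystals, obtained by \emph{flip and flow}, that is, by deforming a triangulated packing while keeping as many contacts as possible.

Fernique asks what the maximal density looks like as a function of the radii~\cite[Open question~3]{survey}. For three sizes, he suggests bounding it from below by flip and flow and from above by the method of~\cite{FP}. We show that no finite list of crystals, however they are deformed, describes this function, even on the region $r,s\geq 1/3$.

\subsection{The binary packing $b_6$}

Our radii are close to those of the binary triangulated packing called $b_6$ in~\cite{FP}. We denote this packing by $P_0$. Its small radius and its density are
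\[
\rho=\frac{\sin15\dg}{1-\sin15\dg}\approx0.349198,\qquad
\delta_0=\frac{\pi(1+6\rho^2)}{2\sqrt3\,(1+2\rho)}\approx0.924649 .
\]
The large discs are centered on a triangular lattice, and each touches twelve small discs. Each triangle of the lattice contains three pairwise tangent small discs, one near the middle of each side. We call them a \emph{trio}.

A small disc $v$ touches its two \emph{mates} $u,u'$ in the trio, its \emph{partner} $v'$ across the side, and two large discs $L,L'$ (Fig.~\ref{fig}). Seen from $v$, the discs $v',L,u,u',L'$ lie in the directions $0\dg,75\dg,150\dg,210\dg,285\dg$. An edge of the triangulation is an \emph{inner edge} if it joins mates, a \emph{link} if it joins partners, and a \emph{spoke} otherwise.

\begin{figure}[h]\centering
\begin{tikzpicture}[scale=1.05]
\foreach \X in {0,5.6}{\begin{scope}[xshift=\X cm]
\foreach \x/\y in {-1.303/0,1.303/0,0/2.257} \draw[gray] (\x,\y) circle (1);
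\foreach \x/\y in {0/.349,0/-.349,.349/.954,-.349/.954,.954/1.303,-.954/1.303}
  \draw[gray] (\x,\y) circle (.349);
\end{scope}}
\node at (0,.349){$v$}; \node at (0,-.349){$v'$};
\node at (.349,.954){$u$}; \node at (-.349,.954){$u'$};
\node at (1.303,0){$L$}; \node at (-1.303,0){$L'$};
\begin{scope}[xshift=5.6cm]
\draw[thick,dashed] (-1.303,0)--(-.349,.954)--(.349,.954)--(1.303,0);
\node at (0,.349){$r$}; \node at (0,-.349){$r$};
\foreach \x/\y in {.42/1.1,-.42/1.1,.954/1.303,-.954/1.303} \node at (\x,\y){$s$};
\end{scope}
\end{tikzpicture}
\caption{Left: a trio of $P_0$ and its three partners. Right: the radii in the crystal $P_\eps$ of Section~\ref{sec:crystal}. The dashed edges are the three contacts of the trio which open.}
\label{fig}
\end{figure}

\section{Main theorem, plan of the paper}

We split the small size of $P_0$ into two nearby sizes,
\[
r=\rho+t\eps,\qquad s=\rho-\eps ,
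\]
and we set $\kappa=\arccos\frac{1-\sqrt3}{2}\approx111.47\dg$. The ratio $\kappa/\pi$ is irrational, because the conjugate $1+\sqrt3$ of $2\cos\kappa$ lies outside $[-2,2]$.

\begin{thm}\label{thm}
There are an open interval $I$ containing $6/11$ and constants $c,C,\gamma,\eps_0>0$ with the following property. Let $t\in I$ and $0<\eps<\eps_0$. Let $P$ be a periodic packing by discs of radii $1,r,s$, with $N$ discs per fundamental domain, such that $\delta(P)\geq\delta^*(r,s)-c\eps^2$. Then:
\begin{enumerate}
\item[(a)] $N\geq c\,\eps^{-\gamma}$.
\item[(b)] Apart from at most $C\eps N$ discs per fundamental domain, $P$ is locally a small deformation of $P_0$ in which each trio has radii $r,s,s$ and partners have equal radii.

For such a trio $\tau$, let $k_\tau$ be the gap between its two $s$-discs, and let $\tau',\tau''$ be the trios containing their partners. There is a number $k^*$, depending only on $r$ and $s$, such that $m_\tau=(k_\tau-k^*)/\eps$ satisfies
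\[
\frac1N\sum_\tau|m_\tau|\geq c,\qquad
\frac1N\sum_\tau\bigl|m_{\tau'}+m_{\tau''}-2\cos\kappa\;m_\tau\bigr|\leq C\eps ,
\]
where the sums are taken over a fundamental domain.
\end{enumerate}
\end{thm}

The links between $s$-discs organize the trios into chains. Part (b) says that, along these chains, the gaps locally follow a wave $a\cos(n\kappa+\varphi)$ whose amplitude does not vanish on average. Crystallographers call this an incommensurate modulation. Part (b) also describes densest packings which are not periodic: apply it to the periodic repetition of a large square in which the density is almost $\delta^*$.

\begin{cor}
For every $N$, there is a nonempty open set of pairs $(r,s)$ in $[0.34,0.35]^2$ for which no periodic packing with at most $N$ discs per fundamental domain maximizes the density.
\end{cor}

Thus either some triple of radii in this range has no periodic densest packing, or arbitrarily large fundamental domains are needed. We do not prove that the first alternative occurs.

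Section~\ref{sec:binary} shows that a dense binary packing is close to $P_0$ almost everywhere. Section~\ref{sec:crystal} builds a ternary crystal $P_\eps$ and shows that a wave increases its density by an amount of order $\eps^2$. Section~\ref{sec:upper} shows that nothing else achieves such a gain, which proves the theorem. Section~\ref{sec:other} lists what remains open.

Several ideas are borrowed. Redistributing an ``emptiness'' locally is the method of~\cite{heppes03,kennedy04,BF,FP}. The enlarged discs of Section~\ref{sec:binary} come from the proof for equal discs presented in~\cite{hales}, which goes back to Rogers. The use of contact forces, and the fact that an infinitesimal flex opens contacts at second order, belong to Connelly's rigidity theory of packings~\cite{connelly}. Flexes with incommensurate wave vectors are known in other frameworks~\cite{power,weyl}, and physicists use them to explain the modulated phase of quartz~\cite{quartz}.

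From now on, $c$ and $C$ denote positive constants which may change from line to line. They never depend on $\eps$ or on the packing. For periodic packings, all sums and cardinalities are taken per fundamental domain. Numerical values are given for $t=6/11$. The numerical inequalities we need have some slack, so they hold uniformly on a small interval $I$.

\section{When a binary packing is almost the densest}\label{sec:binary}

In this section the radii are $1$ and $\rho$. The optimality of $P_0$ is due to Heppes~\cite{heppes03}. We need a local and stable version of it, which we prove directly.

\subsection{Halos}

The \emph{halo} of a large or small disc is the concentric open disc of radius
\[
R_L=\sqrt{1+2\rho}-\rho/\sqrt3\approx1.101616
\quad\text{or}\quad
R_S=2\rho/\sqrt3\approx0.403219,
\]
respectively. In each triangle of $P_0$, the boundaries of the three halos pass through one point, and the closed halos cover the triangle.

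\begin{lem}\label{lem:three}
In any packing, no point belongs to three halos.
\end{lem}

\begin{proof}
Take three pairwise tangent discs with centers $c_i$ and halo radii $R_i$. Their triangle contains a point $z=\sum\lambda_ic_i$ with $|z-c_i|\geq R_i$ for all $i$. Indeed, with at most one large disc, take the point just mentioned. With three large discs, take the center. With two, take the point of the axis of symmetry at distance $0.48$ from their point of tangency.

Now let $c_i'$ be the centers of three discs of the same sizes in a packing. For any point $x$,
\[
\sum_i\lambda_i|x-c_i'|^2\geq\sum_{i<j}\lambda_i\lambda_j|c_i'-c_j'|^2
\geq\sum_{i<j}\lambda_i\lambda_j|c_i-c_j|^2=\sum_i\lambda_i|z-c_i|^2 .
\]
The last sum is at least $\sum\lambda_iR_i^2$, so $x$ is not in all three halos.
\end{proof}

Two discs are \emph{neighbors} if their halos meet. They then form an edge $e$, and $\Lambda_e$ denotes the area of the intersection of the halos. For tangent discs this area is
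\[
\Lambda_{SS}\approx0.029456,\qquad \Lambda_{LS}\approx0.060721,\qquad \Lambda_{LL}\approx0.12643 .
\]
Put $\mu_L=\pi R_L^2-\pi/\delta_0\approx0.414896$ and $\mu_S=\pi R_S^2-\pi\rho^2/\delta_0\approx0.096476$. Computing the area of a fundamental domain of $P_0$ gives $\mu_L+6\mu_S=12\Lambda_{LS}+9\Lambda_{SS}$.

We share each $\Lambda_e$ between its two discs. Discs of equal size take half each. Otherwise the large disc takes the fraction $\mu_L/(12\Lambda_{LS})$ and the small disc takes the rest. Let $F(v)$ be $\mu_L$ or $\mu_S$, according to the size of $v$, minus the sum of the shares of $v$. Then $F=0$ in $P_0$.

\subsection{Verifying the inequality around each disc}

The \emph{stretch} $x\in[0,1)$ of an edge is the affine function of its length which equals $0$ when the discs are tangent and $1$ when the halos are tangent. Fix a small $\eta>0$. A disc is \emph{regular} if all its edges have stretch at most $\eta$ and it has the same neighbor counts as in $P_0$: twelve small neighbors for a large disc, two large and three small ones for a small disc.

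\begin{lem}\label{lem:local}
Every disc satisfies $F(v)\geq0$. An irregular disc satisfies $F(v)\geq c\eta$, where $c$ does not depend on $\eta$.
\end{lem}

\begin{proof}
The derivative of $\Lambda_e$ with respect to the length of $e$ is minus the length of the common chord of the halos. This chord shrinks as $e$ grows, so $\Lambda_e$ is convex. Hence the share of $v$ for a neighbor $u$ with stretch $x_u$ is at most $(1-x_u)a_u$, where $a_u$ is the share at tangency. We use the following numbers.
\[
\begin{array}{ll|cccc}
v&u&a_u&\omega_u&\varphi_u&\beta_u\\\hline
\text{large}&\text{small}&0.034575&30\dg&63\dg&7\dg\\
\text{large}&\text{large}&0.063213&54.3\dg&35\dg&17\dg\\
\text{small}&\text{small}&0.014728&60\dg&54\dg&13\dg\\
\text{small}&\text{large}&0.026146&90\dg&27\dg&26\dg
\end{array}
\]

Let $u,u'$ be neighbors of $v$ whose centers are at distances $d,d'$ from that of $v$. Their angle at $v$ is at least the angle $\theta(d,d')$ obtained when $u$ and $u'$ are tangent. For zero stretches, $\theta$ is $30\dg$, $42.16\ldots\dg$ or $60\dg$ if $v$ is large, and $60\dg$, $75\dg$ or $95.66\ldots\dg$ if $v$ is small. In each case it is at least $(\omega_u+\omega_{u'})/2$.

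Moreover $\partial\theta/\partial d=-\cot\varphi/d$, where $\varphi$ is the angle of the triangle at $u$. By the law of cosines, $\varphi$ is smallest when $d'$ is minimal and $d$ is at an end of its range. Evaluating these cases gives $\varphi\geq\varphi_u$. Over its range, $d$ grows by a factor less than $1.1017$, $1.1154$ or $1.1548$ when the edge has two, one or no large discs. Stretching the edge to $u$ therefore decreases $\theta$ by at most $\beta_ux_u/2$.

Summing over consecutive neighbors, with angles in degrees, we get
\[
\sum_u\beta_ux_u\geq X:=\sum_u\omega_u-360 .
\]
We have $a_u\geq b\beta_u$, with $b=0.0037$ if $v$ is large and $b=0.001$ if $v$ is small. Writing $Y=\sum a_u-\mu_v$, we obtain
\begin{equation}\label{eq:F}
F(v)\geq-Y+\sum_ua_ux_u\geq-Y+b\max(X,0).
\end{equation}
Suppose that $v$ has $i$ large and $j$ small neighbors. If these counts are those of $P_0$, then $Y=0$ and the first inequality is enough. We check that the right-hand side of~\eqref{eq:F} is positive in the other cases, which are finite in number.

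If $v$ is large, then $X=54.3i+30j-360$ and $Y\approx0.001152X+0.00063i$. The case $i=0$ is clear. If $i\geq1$, then $X\leq-0.7i$ or $X\geq0.3i$, the extreme cases being $(i,j)=(6,1)$ and $(5,3)$. In the first case $Y<0$, and in the second $Y<0.0034X$.

If $v$ is small, then $X=90i+60j-360$ and $Y\approx0.000245X+0.00405(i-2)$. The case $i\leq2$ is clear. If $i\geq3$ and $(i,j)\neq(4,0)$, then $|X|\geq30(i-2)$, which is enough. For $(4,0)$, the four angles at zero stretch exceed $95.6\dg$, so we may replace $\max(X,0)$ by $22$ in~\eqref{eq:F}, whereas $Y<0.009$.
\end{proof}

Around a regular disc, the same bounds force the angles between consecutive neighbors to be within $O(\eta)$ of those of $P_0$. In particular, the two large neighbors of a regular small disc are not consecutive, and consecutive neighbors are within $O(\eta)$ of tangency. So wherever all discs are regular, the packing is locally an $O(\eta)$-deformation of $P_0$, whose holes leave no room for other discs. Trios, mates and partners are well defined there.

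\section{A ternary crystal and how to beat it}\label{sec:crystal}

We return to the radii $1,r,s$, and call both $r$-discs and $s$-discs \emph{small}. A small disc $v$ has radius $\rho+\sigma_v\eps$, with $\sigma_v\in\{t,-1\}$. The \emph{gap} $g_e$ of an edge is its length minus the radii of its two discs.

\subsection{Angle sums}

Consider five triangles around a small disc $v$, arranged as in $P_0$. Their angles at $v$ add up to a smooth function $\Theta_v$ of the edge lengths. Set
\[
\Omega_v=2\rho\sin75\dg\,(\Theta_v-2\pi),\qquad p=\frac{1+\sqrt3}{2},\qquad q=\sqrt{\frac23}.
\]
In an actual packing $\Omega_v=0$. In a triangle with sides $a,b,c$, opposite angles $A,B,C$ and altitude $h_a$, we have $dA=(da-\cos C\,db-\cos B\,dc)/h_a$. Write $[xy]$ for the variation of the length of $xy$. With the notation of Fig.~\ref{fig}, the differential of $\Omega_v$ at $P_0$ is
\begin{equation}\label{eq:dOmega}
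\begin{split}
d\Omega_v={}&[Lv']+[L'v']+[Lu]+[L'u']-\sqrt3\,\bigl([Lv]+[L'v]\bigr)\\
&-2\cos75\dg\,[vv']+q\,\bigl(p\,[uu']-[vu]-[vu']\bigr).
\end{split}
\end{equation}
The change of radii contributes $-\eps\bigl(\alpha_1\sigma_v-\alpha_2\sigma_{v'}-\alpha_3(\sigma_u+\sigma_{u'})\bigr)$ to it, where
\begin{gather*}
\alpha_1=2\sqrt3+2q+2\cos75\dg\approx5.61473,\\
\alpha_2=2-2\cos75\dg\approx1.48236,\qquad
\alpha_3=1+q(p-1)\approx1.29886 .
\end{gather*}

\subsection{The crystal}

A trio is \emph{good} if its radii are $r,s,s$ and each of its discs has the same radius as its partner. Otherwise it is \emph{bad}. A good trio has three \emph{open} edges (Fig.~\ref{fig}). One is the inner edge between its $s$-discs, with gap $k$. The other two are the spokes from its $s$-discs to the large neighbors of its $r$-disc, with gaps $h_1,h_2$. All other edges are called \emph{closed}, whatever their gaps.

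Suppose that all trios are good and that all closed edges have gap zero. By~\eqref{eq:dOmega}, the linearized equations at an $r$-disc and at an $s$-disc are
\begin{equation}\label{eq:lin}
h_1+h_2+pq\,k=A_r\,\eps,\qquad \sqrt3\,h-h'+q\,k=A_s\,\eps .
\end{equation}
Here $h$ and $h'$ are the gaps of the open spokes of the $s$-disc and of its partner, and
\[
A_r=(\alpha_1-\alpha_2)t+2\alpha_3\approx4.85174,\quad
A_s=\alpha_1-\alpha_2-\alpha_3(1-t)\approx3.54198 .
\]

Take one direction of the lattice of $P_0$ as horizontal. Give radius $r$ to the small discs along the horizontal sides and radius $s$ to the others. Give gap $h^*$ to all open spokes, $k^*$ to all open inner edges, and $0$ to closed edges. The system~\eqref{eq:lin} is invertible in $(h^*,k^*)$. By the implicit function theorem, the exact equations $\Omega_v=0$ have a solution, smooth in $\eps$, with
\[
h^*=(A_r-pA_s)\eps+O(\eps^2),\qquad q\,k^*=(2A_s-A_r/p)\eps+O(\eps^2).
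\]
The two coefficients are about $0.0133$ and $3.532$, so both gaps are positive.

A fundamental domain has 14 triangles and 7 vertices, so the angle sum at the large disc is also $2\pi$. The triangles therefore tile the plane. We obtain a periodic packing $P_\eps$, whose density $\delta_\eps$ is smooth in $\eps$. It is symmetric about the horizontal and vertical lines through large discs, and about the midpoints of the links. In particular, all its trios are congruent.

\subsection{The wave}

Now set the right-hand sides of~\eqref{eq:lin} to zero. Consider a link between two $s$-discs whose trios have inner gaps $k$ and $k'$. The equations at its two ends give
\begin{equation}\label{eq:h}
h=-\tfrac q2\bigl(\sqrt3\,k+k'\bigr),\qquad h'=-\tfrac q2\bigl(\sqrt3\,k'+k\bigr).
\end{equation}
The equation at the $r$-disc of a trio $\tau$ then becomes
\begin{equation}\label{eq:rec}
k_{\tau'}+k_{\tau''}=(2p-2\sqrt3)\,k_\tau=2\cos\kappa\;k_\tau .
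\end{equation}
This recurrence has bounded solutions, but no nonzero periodic one.

\begin{prop}\label{prop:lower}
For small $\eps$, we have $\delta^*(r,s)\geq\delta_\eps+c_1\eps^2$ with a constant $c_1>0$.
\end{prop}

\begin{proof}
\emph{A flex of one strip.} Consider the strip of $P_\eps$ between two consecutive horizontal lines of large centers. Triangulate it by the edges it contains and the segments joining consecutive large centers. Its trios form a chain $(\tau_n)_{n\in\mathbb Z}$. We vary the open gaps to first order and keep all other lengths fixed.

By the symmetries of $P_\eps$, the linearized angle conditions at the small discs have the same form as the homogeneous system~\eqref{eq:lin}, with coefficients changed by $O(\eps)$. They reduce to~\eqref{eq:rec} with some $\kappa_\eps=\kappa+O(\eps)$ in place of $\kappa$. Take the solution $\dot k_n=e^{in\kappa_\eps}$. The strip is simply connected and the angle sums at its interior vertices are preserved. So these variations come from a complex velocity field $\xi$ on the centers, unique up to an infinitesimal rigid motion.

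The horizontal period multiplies the variations by $e^{2i\kappa_\eps}\neq1$, and it acts on infinitesimal rigid motions with $1$ as its only eigenvalue. Hence exactly one choice of $\xi$ is itself multiplied by $e^{2i\kappa_\eps}$. This field is bounded, uniformly in $\eps$. Along each boundary line, the horizontal velocity of the large discs is constant, and therefore zero. Replace $\xi$ by its real part.

\emph{A flex of the plane.} Let $M$ be the reflection in a boundary line. Extend $\xi$ to the next strip by $\xi(Mv)=-M\xi(v)$, where $M$ acts on vectors by its linear part. This is consistent at the large discs on the line, since they move vertically. The ends of a link crossing the line get the same vertical velocity. Repeating this step gives a bounded field on $P_\eps$ which preserves the length of every closed edge to first order.

The two ends of a link between $s$-discs lie on five closed edges in total. We call these edges a \emph{group}. Write $\xi_e$ for the difference of the velocities at the ends of $e$. The open spokes of the two $s$-discs join vertices of the group. So, by the perturbed form of~\eqref{eq:h}, the five vectors $\xi_e$ control two consecutive values $\cos n\kappa_\eps$ and $\cos(n+1)\kappa_\eps$. These cannot both be small. Thus every group satisfies
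\begin{equation}\label{eq:slack}
\sum_e|\xi_e|^2\geq c .
\end{equation}

\emph{Compression.} Move the centers by $\theta\xi+\theta^2\zeta$, where $\theta$ is small and $\zeta$ is to be chosen. A closed edge $e$ of length $\ell_e$ and direction $n_e$ lengthens by $\theta^2\psi_e+O(\theta^3)$, where
\[
\psi_e=\frac{|\xi_e|^2}{2\ell_e}+n_e\cdot\zeta_e .
\]
Number the horizontal lines upwards. Set $\zeta=(0,-bj)$ on the large discs and the $r$-discs along the $j$th line, where $b>0$ is a small constant. Then $\psi_e\geq0$ for all closed edges outside the groups. For the moment, give each $s$-disc the value of $\zeta$ at the large disc it touches.

The three contacts of an $s$-disc are in directions close to $0\dg$, $75\dg$ and $210\dg$, so they can be balanced by positive forces. Hence, by correcting $\zeta$ at the two $s$-discs of a group, we can add to its five numbers $\psi_e$ any vector of a hyperplane whose normal has positive coordinates. We use this to make all five equal to their weighted mean. The corrections are bounded. By~\eqref{eq:slack}, the mean is at least $c-Cb$, which is positive for small $b$.

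Take $\theta=a\eps$ with a small constant $a>0$, so that the open gaps stay positive. Discs not joined by an edge stay apart. Dilating the set of centers by $1+C\theta^3$ removes any remaining overlap. The spacing of the lines has decreased by $b\theta^2+O(\theta^3)$, so the new packing has density at least $\delta_\eps+c\theta^2$.
\end{proof}

\section{When a ternary packing is almost the densest}\label{sec:upper}

\subsection{Proof strategy}

Let $P$ be a periodic packing by discs of radii $1,r,s$. Suppose that a fundamental domain has area $A$ and contains $N$ discs of total area $V$. We want a lower bound on the \emph{emptiness}
\[
E(P)=A-V/\delta_\eps .
\]

Put $\lambda=s/\rho$. Shrinking the discs to radii $\lambda$ and $\lambda\rho$ gives a scaled binary packing, to which we apply Section~\ref{sec:binary}. Halos and regular discs refer to this packing. We choose $\eta$ small, and then $\eps_0$ much smaller than $\eta$. Until the end of the proof of Proposition~\ref{prop:upper}, constants do not depend on $\eta$.

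Let $D$ be the set of irregular discs. A trio is \emph{sound} if its distance to $D$ exceeds $10$. Let $B$ be the set of bad sound trios. Among the edges with an end in a sound trio, let $Z$ be the sum of the closed gaps. Let $W$ be the sum of $|g_e-g_e^*|$ over the open edges, where $g_e^*$ is the corresponding gap in $P_\eps$.

\begin{prop}\label{prop:upper}
For a suitable $\eta$ and all small $\eps$,
\[
E(P)\geq c\,\bigl(|D|+\eps|B|+Z\bigr)-C\eps W .
\]
\end{prop}

So the only way to beat $P_\eps$ is to vary the open gaps. To prove this, we distribute $E(P)$ among the trios and expand it to first order. We add multiples of the quantities $\Omega_v$, which vanish, so as to make the first-order terms nonnegative.

\subsubsection{Emptiness of a trio}

For a disc $v$ of radius $r_v$ and halo radius $\lambda R_v$, put $M_v=\pi\lambda^2R_v^2-\pi r_v^2/\delta_\eps$. Write $M_L$ for its value on large discs. If $U$ is the area outside all halos, Lemma~\ref{lem:three} gives
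\[
E(P)=\sum_vM_v-\sum_e\Lambda_e+U=\sum_v\bigl(\lambda^2F(v)+O(\eps)\bigr)+U .
\]

A sound trio $\tau$ is incident to 12 edges and 10 triangles. For such a triangle $T$, let $U(T)$ be the area of its part outside the halos. It equals the area of $T$, minus three sectors, plus $\frac12\sum_{e\subset T}\Lambda_e$. This is a smooth function of $\eps$ and of the gaps. It vanishes to second order at zero, since the uncovered part has diameter $O(\eps+\max g_e)$. Define
\[
E(\tau)=\sum_{v\in\tau}M_v+\tfrac12M_L-\sum_ew_e\Lambda_e+\sum_Tw_TU(T),
\]
where $w=\frac12$ for links and for triangles containing a link, and $w=1$ otherwise. In $P_\eps$ we have $E(\tau)=0$.

For a regular large disc, $F$ is a sum of twelve nonnegative terms, one per spoke. The quantity $E(\tau)$ collects six such terms, together with the terms of the three discs of $\tau$. All the terms not collected by sound trios belong to $O(|D|)$ discs. Hence Lemma~\ref{lem:local} gives
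\begin{equation}\label{eq:split}
E(P)\geq\sum_{\tau\text{ sound}}E(\tau)+(c\eta-C\eps)|D| .
\end{equation}

\subsubsection{Forces and costs}

Put $\nu=\rho/\sqrt2$ and $y_0=1+1/\sqrt3$. Give each small disc a bounded \emph{weight} $y_v$, equal to $y_0$ within distance $20$ of $D$. Set
\[
\Phi_\tau=E(\tau)+\nu\sum_{v\in\tau}(y_0-y_v)\,\Omega_v .
\]
In $P$ we have $\Phi_\tau=E(\tau)$. For fixed $\sigma$ and $y$, we regard $\Phi_\tau$ as a smooth function of $\eps$ and of the 18 gaps in the ten triangles. It vanishes at zero. Write it as its linear part plus a remainder $\mathcal R_\tau$.

In $\sum\Phi_\tau$, call the coefficient of $g_e$ the \emph{force} $f_e$. If all weights equal $y_0$, it is the common chord of the halos in $P_0$, namely $\sqrt2R_S$ for a spoke and $R_S$ for other edges. By~\eqref{eq:dOmega}, in general,
\begin{equation}\label{eq:forces}
\begin{aligned}
f_{vv'}&=2\nu\cos75\dg\,(y_v+y_{v'}),\\
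f_{vu}&=\nu q\,(1+y_v+y_u-p\,y_{u'}),\\
f_{Lv}&=\nu\,(2p+\sqrt3\,y_v-y_u-y_{v'}).
\end{aligned}
\end{equation}
A link with only one end in a sound trio gets half of this force.

The coefficient of $\eps\sigma_v$ is the sum of the five forces at $v$, minus $2\pi\rho/\delta_0$. It equals
\[
\nu\bigl(-\alpha_0+\alpha_1y_v-\alpha_2y_{v'}-\alpha_3(y_u+y_{u'})\bigr),
\]
where $\alpha_0=2\sqrt2\,\pi/\delta_0-2q-4p\approx2.51279$. The other linear terms come from $\lambda$ and $\delta_\eps$, and are the same for all trios. We regroup these terms by trios. Call a small disc \emph{mixed} if its partner has the other radius, and define the \emph{cost}
\[
K(\tau)=\sum_{v\in\tau}\Bigl(-\alpha_0\sigma_v+y_v\bigl((\alpha_1-\alpha_2)\sigma_v-\alpha_3(\sigma_u+\sigma_{u'})\bigr)+\alpha_2(\sigma_v-\sigma_{v'})(y_v-0.7)\Bigr).
\]
The constant $0.7$ cancels between partners. So, for some $K_0$ depending only on $t$,
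\begin{equation}\label{eq:expand}
\sum_\tau E(\tau)=\sum_ef_eg_e+\nu\eps\sum_\tau\bigl(K(\tau)-K_0\bigr)+\sum_\tau\mathcal R_\tau+O(\eps|D|).
\end{equation}

Let $Y_r$ and $Y_s$ be the total weights of the $r$-discs and of the $s$-discs of $\tau$. If no disc of $\tau$ is mixed, its cost is as follows.
\[
\begin{array}{c|l}
sss&\phantom{-}7.5384-1.5347\,Y_s\\
rss&\phantom{-}3.6550+A_rY_r-A_sY_s\\
rrs&-0.2284+2.8444\,Y_r-5.5493\,Y_s\\
rrr&-4.1118+0.8371\,Y_r
\end{array}
\]
Each mixed $r$-disc adds $2.2909\,(y_v-0.7)$, and each mixed $s$-disc adds $2.2909\,(0.7-y_v)$.

In $P_\eps$, take the weights $y_s^*=2p$ and $y_r^*=3+\sqrt3$. The forces on open edges vanish, and every trio has the same cost $K^*\approx7.2599$. Since $E(\tau)=0$ and $\mathcal R_\tau=O(\eps^2)$, equation~\eqref{eq:expand} shows that $K_0=K^*$. As all trios are congruent, it then also shows that
\begin{equation}\label{eq:R0}
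\mathcal R_\tau=0\quad\text{in $P_\eps$ with the weights $y^*$.}
\end{equation}

\subsection{How we choose the weights}

We first ignore the requirement on the weights near $D$.

\begin{lem}\label{lem:weights}
The discs of the sound trios can be given weights $\hat y_v\in[0,5]$ such that:
\begin{enumerate}
\item[(i)] whenever~\eqref{eq:forces} involves only these discs, $f_e\geq0$ if $e$ is open and $f_e\geq c$ if $e$ is closed;
\item[(ii)] $\sum_\tau\bigl(K(\tau)-K^*\bigr)\geq0.04\,|B|$;
\item[(iii)] $\sum_v|\hat y_v-y_v^*|\leq C|B|$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $2p+\sqrt3\,y_v-\max(y_u,y_{u'})$ the \emph{cap} of $v$. Both spokes of $v$ have positive force exactly when the weight of its partner is below this cap.

\emph{Bad trios.} We use the following weights, where $\tilde r$ denotes a mixed $r$-disc. An $s$-disc may be mixed or not.
\[
\begin{array}{c|c|c}
\text{trio}&\text{weights}&\text{cost at least}\\\hline
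sss&0.01,\ 0.01,\ 0.01&7.49\\
rss\text{ or }\tilde rss&1.45,\ 0.5,\ 0.5&7.60\\
rrs&2.6,\ 2.6,\ 1.1&7.54\\
r\tilde rs&2.6,\ 2,\ 1.1&8.81\\
\tilde r\tilde rs&2,\ 2,\ 1.1&10.08\\
rrr&4.6,\ 4.6,\ 4.6&7.43\\
rr\tilde r&4.6,\ 4.6,\ 2&8.24\\
r\tilde r\tilde r&3,\ 2,\ 2&7.70\\
\tilde r\tilde r\tilde r&2,\ 2,\ 2&9.84
\end{array}
\]
The second row uses the fact that a bad trio with radii $r,s,s$ has a mixed disc. In every row, the three inner forces are positive. The cap exceeds $2.03$ for an $s$-disc, $4.63$ for an unmixed $r$-disc, and $1.59$ for a mixed $r$-disc.

\emph{Good trios.} Join two sound trios if they share a link. This graph has degree at most $3$. For a good trio at graph distance $d\in\{1,2,\dots,\infty\}$ from $B$, set
\[
\Delta=(\sqrt3-1)\,3^{1-d},\qquad \hat y_s=2p-\Delta,\qquad \hat y_r=(1+2\hat y_s)/p .
\]
For $d=1$ these weights are $2$ and $3.66\ldots$, and they increase to $y_s^*$ and $y_r^*$ as $d\to\infty$.

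\emph{Forces.} All link forces are positive. In a bad trio, the partner of an $s$-disc has weight at most $2$. The partner of an unmixed $r$-disc has weight at most $4.6$. The partner of a mixed $r$-disc is an $s$-disc of a bad trio, so it has weight at most $1.1$. All these weights are below the caps.

In a good trio, the open inner edge has force zero. Since $2\leq\hat y_s\leq2p$, the forces on the other inner edges and on the closed spokes are bounded below by a positive constant. On an open spoke, the force is
\[
\nu\bigl(2+(2-\sqrt3)\hat y_s-\hat y_{v'}\bigr).
\]
This is positive if $v'$ lies in a bad trio. If $v'$ lies in a good trio with parameter $\Delta'$, it equals $\nu(\Delta'-(2-\sqrt3)\Delta)$, which is nonnegative because $\Delta'\geq\Delta/3$. This proves (i).

\emph{Costs.} A good trio costs $K^*-\frac2p(A_r-pA_s)\Delta\geq K^*-0.0195\,\Delta$. At most $3\cdot2^{d-1}$ trios are at distance $d$ from a given one, so $\sum\Delta\leq9(\sqrt3-1)|B|$. This gives (iii). It also shows that the good trios lose at most $0.13|B|$ in total. Each bad trio gains at least $0.17$, which proves (ii).
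\end{proof}

Near $D$, we pass slowly from these weights to $y_0$. For a large constant $\ell$, set
\[
\chi_v=\min\bigl(1,\ e^{(20-\operatorname{dist}(v,D))/\ell}\bigr),\qquad
y_v=\chi_v\,y_0+(1-\chi_v)\,\hat y_v ,
\]
with $\chi=0$ if $D$ is empty. Each force is an affine function of the weights of at most three nearby discs. If one of them, say $v$, has $\chi_v<1$, then all of them lie in sound trios, and
\[
f_e(y)\geq(1-\chi_v)f_e(\hat y)+\chi_v\bigl(f_e(y_0)-C/\ell\bigr).
\]
We fix $\ell$ so that the last bracket is at least $R_S/2$. Then (i) holds for the weights $y$, for every edge with an end in a sound trio. Since $\sum\chi_v\leq C|D|$, we get
\begin{gather}
\sum_ef_eg_e+\nu\eps\sum_\tau\bigl(K(\tau)-K^*\bigr)\geq cZ+c\eps|B|-C\eps|D|,\label{eq:linear}\\
\sum_v|y_v-y_v^*|\leq C\bigl(|B|+|D|\bigr).\label{eq:ydev}
\end{gather}

\subsection{Proof of Proposition~\ref{prop:upper}}

It remains to bound the remainders. Let $g$ be the vector of the 18 gaps of a sound trio $\tau$. We have $|g|\leq C\eta$ and $|\mathcal R_\tau|\leq C(\eps+|g|)^2$. The trios within distance $20$ of $D$ therefore contribute at most $C\eta^2|D|$.

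For any other trio, let $Z_\tau$ be the sum of the closed gaps within distance $5$ of it. Then $\sum Z_\tau\leq CZ$. In the equation $\Omega_v=0$ at the $r$-disc of a good trio, the only open gaps are $h_1,h_2,k$. By~\eqref{eq:lin}, all three have positive coefficients. Gaps are nonnegative and $\eta$ is small, so these three gaps are bounded by a constant times $\eps$ plus the nearby closed gaps. Applying this to the good trios among $\tau$ and its neighbors gives
\begin{equation}\label{eq:gaps}
|g|\leq C(\eps+Z_\tau),\qquad\text{hence}\qquad(\eps+|g|)^2\leq C(\eps^2+\eta Z_\tau).
\end{equation}

Call $\tau$ \emph{typical} if its distance to $D$ exceeds $20$ and if it and its three neighbors are good. Only $O(|B|+|D|)$ sound trios are not typical, and for those far from $D$ we use~\eqref{eq:gaps}. For a typical trio we compare with $P_\eps$. By~\eqref{eq:R0} and~\eqref{eq:gaps},
\begin{align*}
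|\mathcal R_\tau|&\leq C(\eps+|g|)\,|g-g^*|+C(\eps+|g|)^2\sum_{v\in\tau}|y_v-y^*_v|\\
&\leq C\eps\,|g-g^*|+C\eta Z_\tau+C\eps^2\sum_{v\in\tau}|y_v-y_v^*| .
\end{align*}
Summing and using~\eqref{eq:ydev}, we obtain
\[
\sum_\tau|\mathcal R_\tau|\leq C\bigl(\eta^2|D|+\eps^2|B|+\eta Z+\eps W\bigr).
\]
Combine this with~\eqref{eq:split}, \eqref{eq:expand} and~\eqref{eq:linear}. Fix $\eta$ small enough, and then take $\eps_0$ small enough. The positive terms $c\eta|D|$, $c\eps|B|$ and $cZ$ absorb every error except $C\eps W$. \qed

\subsection{Proof of Theorem~\ref{thm}}

Suppose that $\delta(P)\geq\delta^*(r,s)-c_1\eps^2/2$. By Proposition~\ref{prop:lower},
\[
E(P)=V\bigl(1/\delta(P)-1/\delta_\eps\bigr)\leq-c\eps^2N .
\]
By~\eqref{eq:gaps}, we have $W\leq C(\eps N+Z+|D|)$. Proposition~\ref{prop:upper} then gives
\begin{equation}\label{eq:apriori}
|D|+\eps|B|+Z\leq C\eps^2N,\qquad W\geq c\eps N .
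\end{equation}

\emph{Part (b).} By~\eqref{eq:apriori}, all but $C\eps N$ discs belong to typical trios or are surrounded by them. The sums in the theorem are taken over the typical trios.

Let $\tau$ be typical. Consider the equations $\Omega_v=0$ at its three discs and at the partners of its $s$-discs, and subtract the same equations for $P_\eps$. By~\eqref{eq:gaps}, the differences $g_e-g_e^*$ on the open edges satisfy the homogeneous system~\eqref{eq:lin} up to $O(\eps^2+Z_\tau)$. So they satisfy~\eqref{eq:h} and~\eqref{eq:rec} with the same error.

Summing the errors in~\eqref{eq:rec} and dividing by $\eps$ gives the second inequality of (b). The trios which are not typical contribute at most $C(|D|+\eps|B|+Z)$ to $W$. Hence~\eqref{eq:h} gives
\[
W\leq C\eps\sum_\tau|m_\tau|+C\eps^2N .
\]
The first inequality of (b) now follows from~\eqref{eq:apriori}.

\emph{Part (a).} We may assume that $N<c/\eps$ for a small constant $c$, since otherwise (a) holds with any $\gamma\leq1$. Then $B$ and $D$ are empty by~\eqref{eq:apriori}, so all trios are typical. Modulo the periods of $P$, the chains become cycles of lengths $n\leq N$. On such a cycle, the symmetric operator
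\[
(Sm)_j=m_{j-1}+m_{j+1}-2\cos\kappa\;m_j
\]
has eigenvalues $2\cos(2\pi l/n)-2\cos\kappa$. None of them vanishes, as $\kappa/\pi$ is irrational. Together with (b), this already forces $N\to\infty$ as $\eps\to0$.

For the rate we use Baker's theorem~\cite[Theorem~3.1]{baker}: a nonzero linear combination of fixed logarithms of algebraic numbers, with integer coefficients bounded by $H\geq2$, has modulus at least $H^{-C}$. The number $e^{i\kappa}$ is a root of $x^4-2x^3-2x+1$. Applying the theorem to $i\kappa$ and $i\pi$ gives $\operatorname{dist}(n\kappa,2\pi\mathbb Z)\geq cn^{-C}$.

Hence $\|m\|_1\leq Cn^{\beta}\|Sm\|_1$ on each cycle, for some constant $\beta\geq1$. Summing over the cycles and using (b), we get $c\leq CN^\beta\eps$. This is (a), with $\gamma=1/\beta$. \qed

\section{Other cases}\label{sec:other}

\subsection{Exact non-periodicity}

Propositions~\ref{prop:lower} and~\ref{prop:upper}, with the bound on $W$ above, show that $\delta^*-\delta_\eps$ has order exactly $\eps^2$. For $t=6/11$, this gives $\delta^*=\delta_0-0.563\ldots\eps+O(\eps^2)$. We have not computed the coefficient of $\eps^2$.

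For a fixed $\eps$, the wave may lock to a rational wave number close to $\kappa$, and our estimates only force its denominator to be large. Whether some triple of radii has no periodic densest packing at all is therefore not settled here.

\subsection{Two sizes}

The third size is used to open exactly the three dashed edges of Fig.~\ref{fig}. We do not know whether densest binary packings can have unbounded periods while the ratio of the radii stays bounded away from zero.

\end{document}
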